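# A short proof of the stability of the critical KP-I line soliton and nearby Zaitsev solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamazaki proved that the KP-I line soliton of critical speed $4/\sqrt3$ on $\mathbb R\times\mathbb T$, and the Zaitsev solitons near it, are orbitally stable. We give a short, self-contained proof based on an exact mass formula, a sum of two squares, and a convexity inequality. It treats all these waves at once and gives a uniform Hölder stability estimate.

## 1. Introduction

Consider the KP-I equation
$$(u_t+u_{xxx}+uu_x)_x-u_{yy}=0,\qquad (x,y)\in\mathbb R\times\mathbb T,\quad \mathbb T=\mathbb R/2\pi\mathbb Z .$$
Let $D=\partial_x^{-1}\partial_y$ be the self-adjoint Fourier multiplier with symbol $n/\xi$. Let $\mathcal Z^s$ be the space of real functions with $(1+|\xi|+|n/\xi|)^s\hat u\in L^2(\mathbb R\times\mathbb Z)$. Put $\kappa=3^{-1/4}$ and $c_*=4\kappa^2=4/\sqrt3$. On $\mathcal Z^1$ we use the equivalent norm
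$$\|u\|^2=\int u_x^2+(Du)^2+c_*u^2 .$$
The symbols $(\cdot,\cdot)$ and $\perp$ refer to $L^2$. Since $\xi^2+n^2/\xi^2\ge2|n|$, we have $\mathcal Z^1\subset H^{1/2}$. Thus $\mathcal Z^1$ embeds continuously in $L^3$ and compactly in $L^2_{\rm loc}$.

The mass, energy and action are
$$M(u)=\int u^2,\qquad E(u)=\int u_x^2+(Du)^2-\tfrac13u^3,\qquad S_c=E+cM .$$
For data in $\mathcal Z^2$, Ionescu and Kenig [4] constructed global solutions in $C(\mathbb R;\mathcal Z^2)$. For data in $\mathcal Z^1$, Robert [8] constructed global solutions in $C(\mathbb R;\mathcal Z^1)$. Both flows conserve $M$ and $E$.

The Zaitsev solitons [12] have, for $0\le a<1$, the profiles and speeds
$$Z(a)=12k^2\,\frac{1-\beta\cosh kx\,\cos y}{(\cosh kx-\beta\cos y)^2},\qquad c(a)=k^2+k^{-2}=\frac{4-2a^2+a^4}{\sqrt3\,(1-a^2)},$$
where $k=\kappa\sqrt{1-a^2}$ and $\beta=a\sqrt{2-a^2}$. The profile $Q:=Z(0)=12\kappa^2\operatorname{sech}^2\kappa x$ is the line soliton of speed $c_*$.

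**Theorem.** *There are $a_0,\delta_0,C>0$ with the following property. Let $0\le a<a_0$, and let $u\in C(\mathbb R;\mathcal Z^1)$ conserve $M$ and $E$. If $\delta:=\|u(0)-Z(a)\|\le\delta_0$, then*
$$\sup_{t\in\mathbb R}\ \inf_{(x_0,y_0)\in\mathbb R\times\mathbb T}\|u(t)-Z(a)(\cdot-x_0,\cdot-y_0)\|\le C\delta^{1/4}.$$
*In particular, for $0\le a<a_0$ the wave $Z(a)(x-c(a)t,y)$ is orbitally stable in $\mathcal Z^1$ under the flows of [4] and [8].*

### Previous results

Benjamin [2] proved that the KdV soliton is stable in one dimension. Rousset and Tzvetkov proved that, under KP-I on $\mathbb R\times\mathbb T$, it is unstable for $c>c_*$ [9] and stable for $c<c_*$ [10]. Liu and Wei [5] proved that the waves $Z(a)$, $a>0$, are nondegenerate, which does not decide the degenerate case $a=0$.

The stability of $Z(a)$ for $0\le a<a_0$ is the main theorem of Yamazaki [11], stated there in $\varepsilon$–$\delta$ form for the flow of [4]. I know of no other proof.

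### What is new

The main contribution is the proof. The rate $\delta^{1/4}$, uniform in $a$, is a by-product. We keep Yamazaki's idea of using the Zaitsev family to parametrize the degenerate directions, and replace each of the three main steps of his argument.

1. **The mass.** In [11], $M(Z(a))$ is differentiated four times under the integral sign. We obtain it exactly by integrating the profile equation.

2. **The second variation.** The proof in [11] uses the spectral analysis of a fourth-order operator from [1, 10] and a fundamental system of solutions of the associated ODE. We write the quadratic form as a sum of two squares.

3. **The nonlinear estimate.** In [11] the profiles are dilated to match their masses, after which they no longer solve the equation. The action is then expanded to sixth order for $a=0$, and separately to second order for $a>0$. We compare $u(t)$ with a nearby exact wave, using that wave's own action, and leave the masses unmatched. The convexity of the action along the branch absorbs the mismatch, because the slope of the mass vanishes at $c_*$. So the degeneracy that forces the sixth-order expansion in [11] is what closes our estimate.

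Convexity of the action as a stability criterion is classical [3]. Maeda [6] treats the case of vanishing slope when the kernel of the second variation is generated by the symmetry, an assumption that fails at $Q$.

## 2. The branch and its mass

For $p=(p_1,p_2,p_3)\in\mathbb R^3$ with $\beta:=(p_2^2+p_3^2)^{1/2}<1$, define $k\in(0,\kappa]$ and the speed $c$ by
$$3k^4=1-\beta^2,\qquad c=k^2+k^{-2}. \tag{1}$$
Both $\beta^2$ and $c$ have negative derivative in $k$. Hence $\beta^2\mapsto c$ is a diffeomorphism from $[0,1)$ onto $[c_*,\infty)$. Set
$$A=\cosh k(x-p_1),\quad B=p_2\cos y+p_3\sin y,\quad \tau=A-B,\quad\theta=\log\tau,\quad U_p=12\,\theta_{xx}.$$
Then $U_p$ is a translate of $U_{(0,\beta,0)}$, which equals $Z(a)$ when $\beta=a\sqrt{2-a^2}$. In particular $U_0=Q$, and
$$m(c):=M(U_p),\qquad d(c):=S_c(U_p)$$
depend only on $c$.

The functions $\theta_{xx}$ and $\theta_y$, and all their derivatives in $(x,y,p)$, decay exponentially in $x$, locally uniformly in $p$. So $DU_p=12\theta_{xy}$, $D^2U_p=12\theta_{yy}$, and $p\mapsto U_p$ is smooth with values in $\mathcal Z^1$. Its partial derivatives at $p=0$ are
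$$e_1=-Q',\qquad e_2=-12(\operatorname{sech}\kappa x)''\cos y,\qquad e_3=-12(\operatorname{sech}\kappa x)''\sin y .$$

**Lemma 1.** *We have $S_c'(U_p)=0$ and*
$$d'(c)=m(c)=96\pi\,(k^3+k^{-1}),\qquad m'(c)=\frac{48\pi k}{1-k^4}\,\beta^2. \tag{2}$$

*Proof.* That $U_p$ is a travelling wave is well known, and quickly checked in Hirota's bilinear form:
$$\tau^2\theta_{xx}=k^2(1-AB),\qquad \tau^2\theta_{yy}=AB-\beta^2,$$
$$\tau^2(\theta_{xxxx}+6\theta_{xx}^2)=\tau\tau_{xxxx}-4\tau_x\tau_{xxx}+3\tau_{xx}^2=k^4(4-AB).$$
By (1), these give $\theta_{xxxx}+6\theta_{xx}^2=c\,\theta_{xx}+\theta_{yy}$, that is,
$$-\partial_x^2U_p+12\,\theta_{yy}+cU_p-\tfrac12U_p^2=0. \tag{3}$$
This is $S_c'(U_p)=0$. The chain rule then gives $d'=m$.

Now integrate (3) over $\mathbb R\times\mathbb T$. The first two terms drop out. Since $\theta_x\to\pm k$ as $x\to\pm\infty$,
$$m(c)=2c\int U_p=2c\cdot12\cdot2k\cdot2\pi=96\pi(k^3+k^{-1}).$$
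Finally, divide $dm/dk=-96\pi\beta^2/k^2$ by $dc/dk=-2(1-k^4)/k^3$. ∎

By (2), $m'(s)$ is comparable to $s-c_*$ on $[c_*,c_*+1]$. Let $c,\bar c\in[c_*,c_*+\eta]$ with $\eta\le1$, and let $I$ be the interval between them. The convexity gap
$$G:=d(c)-d(\bar c)-(c-\bar c)\,m(\bar c)=\int_I|m(s)-m(\bar c)|\,ds$$
satisfies, with an absolute constant $C$,
$$|c-\bar c|^3\le CG,\qquad \big(m(c)-m(\bar c)\big)^2\le C\eta\,G. \tag{4}$$
The first bound holds because $C|m(s)-m(\bar c)|\ge|(s-c_*)^2-(\bar c-c_*)^2|\ge(s-\bar c)^2$. The second holds because its left side equals $2\int_I m'(s)\,|m(s)-m(\bar c)|\,ds$.

## 3. The second variation at $Q$

The quadratic part of $S_{c_*}(Q+w)$ is $H(w)=\|w\|^2-\int Qw^2$.

**Lemma 2.** *There are $\nu,K>0$ such that, for all $w\in\mathcal Z^1$ with $w\perp e_1,e_2,e_3$,*
$$H(w)\ge2\nu\|w\|^2-K(w,Q)^2.$$

*Proof.* We first show that
$$w\perp Q\ \text{ and }\ H(w)\le0\quad\Longrightarrow\quad w\in\operatorname{span}(e_1,e_2,e_3). \tag{5}$$
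Write $w=h(\kappa x)+\sum_{n\ne0}f_n'(\kappa x)e^{iny}$, with $h\in H^1(\mathbb R)$ and $f_n\in H^2(\mathbb R)$. Since $\kappa^{-4}=3$,
$$\frac{H(w)}{2\pi\kappa}=\ell(h)+\sum_{n\neq0}\Big(\ell(f_n')+3n^2\|f_n\|_{L^2}^2\Big),\qquad \ell(h):=\int_{\mathbb R}|h'|^2+(4-12\operatorname{sech}^2x)|h|^2. \tag{6}$$

The condition $w\perp Q$ means $h\perp\operatorname{sech}^2$. It is a classical fact from KdV theory that then $\ell(h)\ge0$, with equality only for multiples of $(\operatorname{sech}^2)'$. A short proof is in the appendix.

For the other modes put $T=\tanh x$, so that $T'=1-T^2=\operatorname{sech}^2x$. For real $f\in H^2(\mathbb R)$ we claim
$$\boxed{\ \ell(f')+3\int f^2=\int\big(f''+2Tf'+(3-2T^2)f\big)^2+2\big(Tf'+(2T^2-1)f\big)^2\ } \tag{7}$$
Indeed, the integrand on the right expands to
$$f''^2+4Tf'f''+(6-4T^2)ff''+6T^2f'^2+8Tff'+(11-20T^2+12T^4)f^2,$$
and so does
$$f''^2+(12T^2-8)f'^2+3f^2+\Big[2Tf'^2+(6-4T^2)ff'+(8T-4T^3)f^2\Big]'.$$

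If (7) vanishes, then $Tf'=(1-2T^2)f$. So $f$ is a multiple of $T\operatorname{sech}x=-(\operatorname{sech}x)'$ on each half-line, and the two multiples agree because $f\in C^1$.

Apply this to the real and imaginary parts of each $f_n$. Every term in (6) is nonnegative, so $H(w)\le0$ forces all of them to vanish. Thus $h\in\mathbb R(\operatorname{sech}^2)'$, $f_{\pm1}\in\mathbb C(\operatorname{sech})'$, and $f_n=0$ for $|n|\ge2$. This proves (5).

If the lemma were false, there would be $w_j\perp e_1,e_2,e_3$ with $\|w_j\|=1$ and $H(w_j)+j(w_j,Q)^2<1/j$. A subsequence converges weakly to some $w\perp Q,e_1,e_2,e_3$. By local compactness and the decay of $Q$,
$$\int Qw^2=\lim\int Qw_j^2\ge1\ge\|w\|^2 .$$
So $w\ne0$ and $H(w)\le0$, contradicting (5). ∎

## 4. Proof of the theorem

Let $r>0$ be small, to be fixed in Step 2. The constants $C$ below do not depend on $r$, $a$, $u$ or $t$.

**Step 1: comparison with a nearby wave.** Let $\|v-Q\|\le r$. The Jacobian at $p=0$ of the map
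$$p\mapsto\big((U_p-Q,e_j)\big)_{j=1,2,3}\in\mathbb R^3$$
is the Gram matrix of $e_1,e_2,e_3$, which is invertible. By the inverse function theorem, there is $p$ with $|p|\le Cr$ such that
$$w:=v-U_p\perp e_1,e_2,e_3 .$$
Let $c$ be the speed of $U_p$. Then $\|w\|+\|U_p-Q\|+|c-c_*|\le Cr$. Since $S_c'(U_p)=0$ and $\mathcal Z^1\subset L^3$,
$$S_c(v)-d(c)=H(w)+\int\big(c-c_*+Q-U_p-\tfrac13w\big)w^2\ \ge\ H(w)-Cr\|w\|^2 .$$
Moreover,
$$M(v)-m(c)=2(w,U_p)+(w,w)=2(w,Q)+O(r\|w\|).$$
For small $r$, Lemma 2 therefore gives
$$S_c(v)-d(c)\ \ge\ \nu\|w\|^2-C\big(M(v)-m(c)\big)^2. \tag{8}$$

**Step 2: convexity absorbs the mass mismatch.** Choose $a_0$ so that $\|Z(a)-Q\|\le r/2$ and $c(a)-c_*\le r$ for $0\le a<a_0$. Let $a,u,\delta$ be as in the theorem, with $\delta\le1$, and put $\bar c=c(a)$. The quantities
$$\mu=M(u(t))-m(\bar c),\qquad \sigma=S_{\bar c}(u(t))-d(\bar c)$$
do not depend on $t$. Evaluating them at $t=0$ and using $S_{\bar c}'(Z(a))=0$, we get $|\mu|\le C\delta$ and $|\sigma|\le C\delta^2$.

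Let $\rho(t)$ be the distance from $u(t)$ to the set of translates of $Z(a)$. Suppose that $\rho(t)<r/2$ at some time $t$. Then a translate $v$ of $u(t)$ satisfies $\|v-Q\|\le r$. Take $p,c,w$ from Step 1. Since $S_c=S_{\bar c}+(c-\bar c)M$, we have the exact identity
$$S_c(v)-d(c)+G=\sigma+(c-\bar c)\mu. \tag{9}$$
The second bound in (4), with $\eta=Cr$, gives
$$\big(M(v)-m(c)\big)^2\le2\mu^2+2\big(m(c)-m(\bar c)\big)^2\le2\mu^2+CrG .$$
Combining this with (8) and (9), we obtain
$$\nu\|w\|^2+(1-Cr)\,G\le C\delta^2+C\delta\,|c-\bar c| .$$
Now fix $r$ so small that $Cr\le\frac12$ here. The first bound in (4) and Young's inequality yield
$$\|w\|^2+|c-\bar c|^3\le C\delta^{3/2}.$$

**Step 3: conclusion.** Let $\beta,\bar\beta\ge0$ correspond to $c,\bar c$ through (1). Then
$$|\beta-\bar\beta|^2\le|\beta^2-\bar\beta^2|\le C|c-\bar c|\le C\delta^{1/2}.$$
Since $U_p$ is a translate of $U_{(0,\beta,0)}$ and $Z(a)=U_{(0,\bar\beta,0)}$,
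$$\rho(t)\le\|w\|+C|\beta-\bar\beta|\le C\delta^{1/4}.$$

We have shown that $\rho(t)<r/2$ implies $\rho(t)\le C\delta^{1/4}$. Choose $\delta_0<r/2$ with $C\delta_0^{1/4}<r/2$. The function $\rho$ is continuous and $\rho(0)\le\delta<r/2$. Hence $\rho(t)\le C\delta^{1/4}$ for all $t\in\mathbb R$. ∎

## Appendix. The classical KdV inequality

For completeness we prove the one-dimensional fact used in Lemma 2, which goes back to [2]. The substitution is the linearized Miura transformation, familiar in stability theory from [7].

Let $h\in H^1(\mathbb R)$ be real with $h\perp\operatorname{sech}^2$, and set
$$g(x)=\cosh^2x\int_{-\infty}^xh\operatorname{sech}^2=-\cosh^2x\int_x^\infty h\operatorname{sech}^2 .$$
Using the first formula for $x\le0$ and the second for $x\ge0$, we get $|g|\le4e^{-2|\cdot|}*|h|\in L^2$. Also $h=g'-2Tg$, so $g\in H^2$. Put $\tilde h=g'+2Tg$. Integration by parts gives
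$$\int h^2-\tilde h^2=\int4T'g^2,\qquad \int h'^2-\tilde h'^2=\int12T'g'^2-4T'''g^2,\qquad \int T'h^2=\int T'g'^2+2T'^2g^2 .$$
Since $T'''=4T'-6T'^2$, these combine to
$$\ell(h)=\int\tilde h'^2+4\tilde h^2\ \ge0 .$$
Equality forces $\tilde h=0$. Then $g$ is a multiple of $\operatorname{sech}^2$, and $h=2g'$. ∎
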